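# The spectra of periodic Hankel operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the spectral structure of every bounded self-adjoint Hankel operator that commutes with a dilation, with no regularity assumption. When the Floquet fibres are compact we also solve the inverse problem, characterising all possible band functions and flat bands. In particular, a flat band never meets a non-flat one, which answers a question of Pushnitski and Sobolev.

## 1. Introduction

Fix $T>0$ and put $\omega=2\pi/T$. A *periodic Hankel operator* is a bounded self-adjoint Hankel operator $H$ on $L^2(\mathbb R_+)$ that commutes with the dilation $v(t)\mapsto e^{-T/2}v(e^{-T}t)$. Its kernel is $p(\log(t+s))/(t+s)$, where $p$ is a real $T$-periodic distribution. It is a direct integral of Floquet fibres $H(k)$, $|k|\le\omega/2$.

### Known results

Pushnitski and Sobolev [PS, Theorem 1.1] assume that the Fourier coefficients of $p$ satisfy $\sum|\tilde p_\ell|(1+|\ell|)^{1/2}<\infty$. They prove the following.

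- The eigenvalues of $H$ have infinite multiplicity, are symmetric about $0$, and can accumulate only at $0$. The non-zero ones are called *flat bands*.
- The absolutely continuous spectrum has multiplicity two. It is the closure of a union of compact intervals $\sigma_n\not\ni0$, the *bands*. These have disjoint interiors, can accumulate only at $0$, and satisfy $\sigma_n\cap(-\sigma_j)=\varnothing$.
- There is no singular continuous spectrum.

They ask whether a flat band function can intersect a non-flat one [PS, §6.7].

Since then, Pastur and Pushnitski [PP], working within the class of bounded $p$, have studied the integrated density of states and given finite-band examples. Pushnitski [Pu] has studied generalised eigenfunctions of positive Hankel operators.

For arbitrary periodic $H$, the best result I know is the general theorem of Megretskii, Peller and Treil [MPT]. It says that a bounded self-adjoint operator with multiplicity function $\nu$ is unitarily equivalent to a Hankel operator if and only if:

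- it is non-invertible, and its kernel is trivial or infinite-dimensional;
- $|\nu(\lambda)-\nu(-\lambda)|$ is at most $2$ a.e. on the absolutely continuous part and at most $1$ a.e. on the singular part.

I know of no earlier inverse theorem for periodic Hankel operators.

### New results

Let
$$\mathcal P(k)=\sum_{n\in\mathbb Z}\frac{\pi}{\cosh\pi(k+n\omega)},\qquad w_0=\mathcal P(0),\quad w_1=\mathcal P(\omega/2),\quad I=[w_1,w_0].$$
The function $\mathcal P$ is even and elliptic of order two, with periods $\omega$ and $2i$. It satisfies $\mathcal P(k+i)=-\mathcal P(k)$, and $\mathcal P'<0$ on $(0,\omega/2)$ [PS, Lemma 7.4].

We call a meromorphic function *real* if $f(\bar z)=\overline{f(z)}$. In Section 3 we attach to every periodic Hankel operator an odd real meromorphic function $f$, its *discriminant*.

**Theorem A.** *Let $H$ be any periodic Hankel operator. There is a Borel set $S$ with $S\cap(-S)=\varnothing$, equal up to a null set to $\{\lambda:1/f(\lambda+i0)\in I\}$, such that the spectral parts $H_\#$ and $H_\flat$ of $H$ on $S$ and $\mathbb R\setminus S$ satisfy:*

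1. *$H_\#$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(S,d\lambda;\mathbb C^2)$;*
2. *$H_\flat$ has uniform infinite multiplicity and is unitarily equivalent to $-H_\flat$.*

Either part may be absent. Thus only the multiplicities $2$ and $\infty$ occur, and all singular spectrum is symmetric and of infinite multiplicity.

Write $n_w(\lambda)\ge0$ for the multiplicity of $\lambda$ as a root of $wf=1$. Call a pair $(f,m)$ *admissible* if it satisfies the following two conditions.

- **(F)** The function $f$ is meromorphic in $\widehat{\mathbb C}\setminus\{0\}$, odd and real, with $f(\infty)=0$. For each $w\in I$, all roots of $wf=1$ are real.
- **(M)** The function $m:\mathbb R\setminus\{0\}\to\mathbb Z_{\ge0}$ is even. Its support is bounded, has no non-zero accumulation point, and is disjoint from $\Sigma_f=\{\lambda\ne0:1/f(\lambda)\in I\}$.

**Theorem B.** *If $H$ has compact fibres and discriminant $f$, then there is $m$ such that $(f,m)$ is admissible and*
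$$\dim\ker(H(k)-\lambda)=m(\lambda)+n_{\mathcal P(k)}(\lambda)\qquad\text{for all }k\text{ and all real }\lambda\ne0.\tag{1}$$
*Conversely, every admissible pair arises from a periodic Hankel operator with compact fibres.*

No growth condition on $f$ is required. Theorem B is an analogue of the Marchenko–Ostrovskii theorem for Hill's equation [MO]. It turns the main theorem of [PS] into a characterisation.

**Corollary C.** *All conclusions of [PS, Theorem 1.1] hold whenever the fibres are compact. This includes every real $p\in L^r(0,T)$ with $r>1$.*

*Moreover, let $\Sigma,\Lambda\subset\mathbb R\setminus\{0\}$ be bounded sets that are locally finite unions, in $\mathbb R\setminus\{0\}$, of non-degenerate compact intervals and of points, respectively. There is a periodic Hankel operator with compact fibres, whose bands fill $\Sigma$ and whose flat bands form $\Lambda$, if and only if:*

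1. *$\Lambda=-\Lambda$, and the sets $\Sigma$, $-\Sigma$, $\Lambda$ are pairwise disjoint;*
2. *either $\Sigma=\varnothing$, or the harmonic conjugate of $\eta$ has all its periods in $\omega\mathbb Z$. Here $\eta$ is the bounded harmonic function on $\widehat{\mathbb C}\setminus(\Sigma\cup-\Sigma\cup\{0\})$ with boundary values $0$ on $\Sigma$ and $1$ on $-\Sigma$.*

In particular, a flat band never meets a non-flat band, even at an edge.

Without compactness of the fibres, the theorem of [PS] fails, and part 2 of Theorem A cannot be improved.

**Theorem D.** *Let $\mathbf A$ be a bounded, non-invertible self-adjoint operator of uniform infinite multiplicity on a separable space, with $\mathbf A\cong-\mathbf A$. Then $\mathbf A$ is unitarily equivalent to a periodic Hankel operator. In particular, purely singular continuous spectrum occurs.*

Theorem B does not prescribe $\ker H$. For non-compact fibres, we do not determine which non-trivial $H_\#$ and $H_\flat$ can occur together.

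## 2. The fibres

Let $\mathcal H$ be the Hardy space of the strip $|\operatorname{Im}x|<\pi/2$. We write $g_\pm(x)=g(x\pm i\pi/2)$ and use the norm
$$\|g\|^2=\frac1{2\pi T}\int_{\mathbb R}(|g_+|^2+|g_-|^2)\,dx.$$
The map $v\mapsto e^{x/2}\int_0^\infty e^{-te^x}v(t)\,dt$ is a multiple of a unitary map $L^2(\mathbb R_+)\to\mathcal H$. It turns the dilation into translation by $T$. By Nehari's theorem [Pe, Ch. 1], the bounded self-adjoint Hankel operators become exactly the operators
$$\langle Hg,h\rangle=\frac1{2\pi T}\int_{\mathbb R}\big(\phi\,g_+\overline{h_-}+\bar\phi\,g_-\overline{h_+}\big)\,dx,\qquad\phi\in L^\infty(\mathbb R).\tag{2}$$
If $\phi$ is $T$-periodic, then $H$ is periodic. Conversely, if $H$ is periodic, a weak-$*$ limit of averages of the translates $\phi(\cdot+nT)$ is a $T$-periodic symbol for $H$. We always take $\phi$ periodic.

The transform $g\mapsto\sum_ne^{-iknT}g(\cdot+nT)$ decomposes $\mathcal H$ into the Hardy spaces $\mathcal H_k$ of functions satisfying $g(x+T)=e^{ikT}g(x)$. The norm of $\mathcal H_k$ and the fibre $H(k)$ are given by the formulas above, with $\int_0^T$ in place of $\int_{\mathbb R}$.

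Put $\xi_n=k+n\omega$. We identify $\mathcal H_k$ with $\ell^2(\mathbb Z)$ using the orthonormal basis $(\pi/\cosh\pi\xi_n)^{1/2}e^{i\xi_nx}$. Then
$$H(k)=C_-LC_++C_+L^*C_-,\qquad C_\pm(k)=\operatorname{diag}\,(1+e^{\pm2\pi\xi_n})^{-1/2},\tag{3}$$
where $L=[\tilde\phi_{j-n}]$ is bounded and independent of $k$.

The entries of $C_\pm'(k)$ decay exponentially. Hence $H(k)-H(0)$ is a $C^1$ function with values in the trace class. In particular, all fibres are compact if one is.

Let $\Theta$ be the diagonal matrix with entries $1$ for $n<0$ and $-1$ for $n\ge0$. The operators $\Theta C_\pm\mp C_\pm$ are trace class. Put $\tilde I=I\cup(-I)$, and for $w=\mathcal P(k)$ define
$$H_w=H(k),\qquad H_{-w}=-\Theta H(k)\Theta.$$
Either sign of $k$ may be used here. For each $w\in\tilde I$, the difference $H_w-H_{w_0}$ is a finite sum of terms $XLY$ and $XL^*Y$. The factors $X,Y$ are bounded and independent of $\phi$, and in each term one of them is trace class.

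For real $a$, let $K_a\in\mathcal H_k$ be the reproducing kernel at $a$. Note that $\|K_a\|^2=\mathcal P(k)$. The next lemma is a version of the elliptic function argument of [PS].

**Lemma 1.** *The Gram determinant of $K_{a_1},\dots,K_{a_r}$ is independent of $k$ if $r$ is even, and is a constant multiple of $\mathcal P(k)$ if $r$ is odd. Consequently, if $H_\sigma(k)=\int\langle\cdot,K_a\rangle K_a\,d\sigma(a)$ for a finite real measure $\sigma$, then*
$$\det(1-H_\sigma(k)/z)=\beta(z)-\mathcal P(k)\alpha(z),$$
*where $\beta$ is even and $\alpha$ is odd.*

*Proof.* The Gram determinant equals
$$\det\Big[\sum_n\frac{\pi e^{in\omega(a_j-a_l)}}{\cosh\pi(k+n\omega)}\Big]_{j,l=1}^r.$$
This is meromorphic and $\omega$-periodic in $k$, and is multiplied by $(-1)^r$ under $k\mapsto k+i$. The poles of the matrix lie in $i/2+\omega\mathbb Z+i\mathbb Z$. They are simple with residues of rank one, so the determinant has at most simple poles.

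For even $r$, the determinant is elliptic with at most one simple pole per cell, so it is constant. For odd $r$, subtracting a multiple of $\mathcal P$ leaves a bounded entire function that changes sign under $k\mapsto k+i$, and this function is zero.

The last assertion follows from Fredholm's expansion. Its coefficient of $(-z)^{-r}$ is the integral of the Gram determinant against $\sigma^{\otimes r}/r!$. ∎

## 3. The discriminant

For $w\in\tilde I$, consider the perturbation determinant
$$D(w,z)=\det\big((H_w-z)(H_{w_0}-z)^{-1}\big).$$
We use its standard properties [GK, Ch. IV]. It is meromorphic off the essential spectrum, equals $1$ at infinity, and is finite and non-zero for non-real $z$. At a real point $\lambda$ outside the essential spectrum, its order is
$$\dim\ker(H_w-\lambda)-\dim\ker(H_{w_0}-\lambda).$$

Recall that a function has *bounded type* in a half-plane if it is a ratio of bounded holomorphic functions there.

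**Proposition 2.** *(a) There is a unique function $f$, meromorphic on $\widehat{\mathbb C}\setminus\sigma_{\rm ess}(H(0))$, such that*
$$D(w,z)=\frac{1-wf(z)}{1-w_0f(z)},\qquad w\in\tilde I.\tag{4}$$
*It is odd and real, $f(\infty)=0$, and $wf(z)\ne1$ for $w\in\tilde I$ and non-real $z$. The functions $f$ and $D(w,\cdot)$ have bounded type in the upper and lower half-planes.*

*(b) For non-real $z$, the minor*
$$M_{a_1,\dots,a_r}(w,z)=\det\big[\langle(H(k)-z)^{-1}K_{a_j},K_{a_l}\rangle\big]_{j,l=1}^r$$
*depends on $k$ only through $w=\mathcal P(k)$. Extend it to $\tilde I$ by requiring invariance under $(w,z)\mapsto(-w,-z)$. Then $D\,M_{a_1,\dots,a_r}$ is an affine function of $w\in\tilde I$.*

*Proof.* First let $\phi$ be a trigonometric polynomial. By (3),
$$H(k)_{jn}=s_{j-n}(\cosh\pi\xi_j\cosh\pi\xi_n)^{-1/2},$$
where the sequence $s$ is finitely supported, independent of $k$, and satisfies $s_{-n}=\overline{s_n}$. Thus $H(k)=H_\sigma(k)$, where the density of $\sigma$ is a real trigonometric polynomial. Lemma 1 gives
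$$D=\frac{\beta-w\alpha}{\beta-w_0\alpha}\qquad\text{for all }w\in\tilde I.$$

Next apply Lemma 1 to $\sigma+\sum_jt_j\delta_{a_j}$ and take the coefficient of $t_1\cdots t_r$. For $w\in I$ this gives
$$(\beta-w\alpha)M_{a_1,\dots,a_r}=\beta_1-w\alpha_1,$$
with $\beta_1$ even and $\alpha_1$ odd. Both sides are invariant under $(w,z)\mapsto(-w,-z)$. This proves (b) for trigonometric polynomials.

For general $\phi$, use its Fejér means $\phi_\ell$. Then $L_\ell\to L$ and $L_\ell^*\to L^*$ strongly. So the fibres converge strongly, as do their resolvents for non-real or large $z$. The differences $H_w-H_{w_0}$ converge in trace norm. Hence the determinants and minors converge. This proves (b), and shows that
$$D(w,z)=1+(w_0-w)d(z),$$
where $d$ is real, meromorphic off the essential spectrum, and zero at infinity.

Now $f=d/(1+w_0d)$ is the unique solution of (4). For large $z$ it equals $\lim\alpha_\ell/\beta_\ell$, so it is odd. For non-real $z$ we have $D\ne0,\infty$, and therefore $wf\neq1$.

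Finally, for non-real $z$ the affine function $D(\cdot,z)$ equals $1$ at $w_0$ and has no zero in $I$. So $D(w_1,z)\notin(-\infty,0]$, and its square root has positive real part. Hence $D(w_1,\cdot)$, $d$ and $f$ have bounded type. ∎

## 4. Proof of Theorem A

Write $\mathcal C\rho(z)=\int(x-z)^{-1}d\rho(x)$. We use the standard facts that $\pi^{-1}\operatorname{Im}\mathcal C\rho(\lambda+i0)$ is a.e. the density of the absolutely continuous part of a real measure $\rho$, and that the singular part $\rho_{\rm s}$ of a positive measure is carried by the set where this limit is infinite. We also use the following theorem.

**Poltoratski's theorem** [Po, JL]. *If $\rho$ is a finite positive measure and $g\in L^1(\rho)$, then $\mathcal C(g\rho)/\mathcal C\rho$, evaluated at $\lambda+i\varepsilon$, tends to $g(\lambda)$ as $\varepsilon\downarrow0$ for $\rho_{\rm s}$-a.e. $\lambda$.*

Choose a sequence $(a_j)$ dense in $[0,T]$. The vectors $K_{a_j}$ span a dense subspace of $\mathcal H_k$. Let $E_k$ be the spectral resolution of $H(k)$, and for $w=\mathcal P(k)$ put
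$$\mu_w(X)=\sum_j2^{-j}\langle E_k(X)K_{a_j},K_{a_j}\rangle,\qquad\mu_{-w}(X)=-\mu_w(-X).$$
By Proposition 2(b), these measures are well defined, and
$$M(w,z):=\mathcal C\mu_w(z)=\frac{N(w,z)}{D(w,z)},\qquad N\text{ affine in }w\in\tilde I.\tag{5}$$
So $M$ is a single fractional linear function of $w$, although $\mu_w$ is positive for $w\in I$ and negative for $w\in-I$. The proof rests on this fact.

The measure $\mu_w$ is a scalar spectral measure of both $H(k)$ and $H(-k)$. Therefore
$$\mu=\int_I\mu_w\,\chi(w)\,dw,\qquad\chi(w)=(w-w_1)(w_0-w),$$
is a scalar spectral measure of $H$, and also of its parts over $k>0$ and $k<0$.

**Step 1: the singular part.** We claim that for distinct $w',w''\in\tilde I$,
$$|\mathcal C\mu(z)|\le C_{w',w''}\big(|M(w',z)|+|M(w'',z)|\big),\qquad\operatorname{Im}z>0.\tag{6}$$
Fix $z$ and divide $N$ and $D$ by a common constant. We can arrange that either $D=w-\zeta$ with $|\zeta|\le2w_0$, or $D=1-\zeta w$ with $|\zeta|\le1/(2w_0)$.

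Then $D$ is uniformly bounded on $\tilde I$, so the two coefficients of $N$ obey the bound in (6). The integrals $\int_I\chi/D$ and $\int_Iw\chi/D$ are also uniformly bounded. In the first case this holds because compactly supported Lipschitz functions have bounded Cauchy transforms. In the second case $|D|\ge1/2$. This proves (6).

Divide (6) by $|\mathcal C\rho|$, where $\rho=\mu+|\mu_{w'}|+|\mu_{w''}|$. Poltoratski's theorem gives
$$\mu_{\rm s}\le C_{w',w''}(|\mu_{w'}|+|\mu_{w''}|).$$
Whenever $\mu_{\rm s}\not\ll|\mu_w|$, choose a set $Z_w$ with $|\mu_w|(Z_w)=0<\mu_{\rm s}(Z_w)$. By the last inequality, these sets have $\mu_{\rm s}$-null pairwise intersections, so there are at most countably many. Thus $\mu_{\rm s}\ll|\mu_w|$ for all but countably many $w\in\tilde I$.

**Step 2: boundary values.** There is a Borel set $\mathcal G$ of full Lebesgue measure such that, for $\lambda\in\mathcal G$:

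- the coefficients of the affine functions $D$, $N$ and $DM_{a_j,a_l}$ have finite limits at $\lambda+i0$;
- $D(w_1,\lambda+i0)\ne0$.

By (6), applied to $w_0$ and $w_1$, the restriction $\mu|_{\mathcal G}$ is absolutely continuous.

Let $S_0$ be the set of $\lambda\in\mathcal G$ for which $D(\cdot,\lambda+i0)$ has a zero in $I$. This zero is $W(\lambda)=1/f(\lambda+i0)$, and it is interior to $I$. Since $f$ is odd and real, $S_0\cap(-S_0)=\varnothing$.

For $\lambda\in\mathcal G\setminus S_0$ we have
$$\operatorname{Im}\mathcal C\mu(\lambda+i0)=\int_I\operatorname{Im}M(w,\lambda+i0)\,\chi(w)\,dw.$$
If this is positive, then $\operatorname{Im}(N\bar D)$ is a non-zero polynomial in the real variable $w$, of degree at most two. So $\operatorname{Im}M(w,\lambda+i0)\ne0$ for all but at most two $w\in\tilde I$. Fubini's theorem and Step 1 now give
$$\mu_\flat:=\mu|_{\mathbb R\setminus S_0}\ll|\mu_w|\qquad\text{for a.e. }w\in\tilde I.\tag{7}$$

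For $\lambda\in S_0$ and $z=\lambda+i\varepsilon$ with $\varepsilon$ small, write
$$M(w,z)=c_1(z)+\frac{c_2(z)}{w-1/f(z)}.\tag{8}$$
The coefficients have finite limits $c_1,c_2$ as $\varepsilon\downarrow0$. The imaginary part of $c_1+c_2/(w-W(\lambda))$ is non-negative in $I$ on both sides of $W(\lambda)$. Hence $c_2$ is real and $\operatorname{Im}c_1\ge0$. The same imaginary part is non-positive on $-I$, so $c_1$ is real.

Thus $\operatorname{Im}M(w,\lambda+i0)=0$ for $w\ne W(\lambda)$, and therefore
$$|\mu_w|\big(\{\lambda\in S_0:W(\lambda)\ne w\}\big)=0,\qquad w\in\tilde I.\tag{9}$$

**Step 3: the flat part.** Taking $w\in-I$ in (9) gives $\mu(-S_0)=0$. Together with (7) for $w\in-I$, this shows that $\mu_\flat$ is absolutely continuous with respect to its reflection. So it is equivalent to its reflection.

Split $[-\omega/2,\omega/2]$ into infinitely many intervals of positive length. By (7), this splits the part of $H$ on $\mathbb R\setminus S_0$ into infinitely many summands, each with scalar spectral measure $\mu_\flat$. That part therefore has uniform infinite multiplicity, and is unitarily equivalent to its negative.

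**Step 4: the measure on $S_0$.** We use spectral averaging, as in [BS]. Integrating
$$\partial_k\log D(\mathcal P(k),z)=\operatorname{tr}\big(H'(k)(H(k)-z)^{-1}\big)$$
gives $D(w_1,\cdot)=\exp\mathcal C\tau$, where
$$\tau(X)=\int_0^{\omega/2}\operatorname{tr}\big(H'(k)E_k(X)\big)\,dk.$$
This is a finite real measure, and $\tau\ll\mu$. On $S_0$ we have $D(w_1,\lambda+i0)<0$, so the density of $\tau$ is non-zero a.e. there. Hence $\mu|_{S_0}$ is equivalent to Lebesgue measure on $S_0$.

Suppose that $c_2=0$ at some $\lambda\in S_0$. Since the Cauchy transform of $\chi1_I$ is bounded, (8) gives $\mathcal C\mu(\lambda+i0)=c_1\int_I\chi\in\mathbb R$. This can happen only on a null subset of $S_0$. Remove that subset and call the remainder $S$. The spectral parts of $H$ do not change.

**Step 5: the multiplicity on $S$.** Fix $k$ and put $w=\mathcal P(k)$. By (9), $\mu_w|_S$ is carried by $\{\lambda\in S:W(\lambda)=w\}$. At these points $D(w,\lambda+i0)=0$ and $N(w,\lambda+i0)\ne0$. Hence they form a Lebesgue null set, and at each of them
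$$\frac{M_{a_j,a_l}}{M^2}=\frac{(DM_{a_j,a_l})\,D}{N^2}\longrightarrow0.$$
By Poltoratski's theorem, all $2\times2$ principal minors of the positive semi-definite matrix
$$\big[\,d\langle E_kK_{a_j},K_{a_l}\rangle/d\mu_w\,\big]_{j,l}$$
vanish $\mu_w$-a.e. on $S$. So this matrix has rank one, which means that $H(k)$ has simple spectrum on $S$.

Let $H_\#^\pm$ be the parts of $H_\#$ over $\pm k>0$. By (9), $W(H_\#^\pm)$ is multiplication by $\mathcal P(k)$, and $\mathcal P$ is injective on each half of the interval. Hence every operator commuting with $H_\#^\pm$ is decomposable, and its fibres commute with those of $H_\#^\pm$. The latter have simple spectrum, so the commutant of $H_\#^\pm$ is abelian.

Thus $H_\#^+$ and $H_\#^-$ both have simple spectrum, with scalar spectral measure $\mu|_S$. By Step 4, this proves Theorem A. ∎

## 5. Compact fibres: the direct problem

Assume that the fibres are compact. Proposition 2 gives (F). Comparing orders in (4) shows that
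$$m(\lambda)=\dim\ker(H_w-\lambda)-n_w(\lambda)$$
is independent of $w\in\tilde I$. This is (1).

We have $m(\lambda)\ge0$, because $n_w(\lambda)\neq0$ for at most one $w$. The function $m$ is even, because $H_{-w}\cong-H_w$ and $n_{-w}(\lambda)=n_w(-\lambda)$. Its support lies in the spectrum of a compact operator.

Suppose now that $1/f(\lambda)=w_*\in I$. By (4) and (5), the function $(1-wf(z))(\lambda-z)M(w,z)$ is affine in $w$. Letting $z\to\lambda$ vertically, we find that
$$(1-w/w_*)\,\mu_w(\{\lambda\})$$
is affine on $\tilde I$. It vanishes at $w_*$, so $\mu_w(\{\lambda\})$ is constant on $\tilde I\setminus\{w_*\}$. This constant is non-negative on $I$ and non-positive on $-I$, so it is zero. Hence $m(\lambda)=0$. This proves (M), and with it the direct half of Theorem B.

**The bands.** We record a consequence of (F) alone. Let $w\in I$, and consider $f$ near a root of $wf=1$. Since nearby values in $1/I$ have only real preimages, the root has order at most two. For the same reason, order two is possible only if $w$ is an endpoint of $I$ and $1/f$ stays in $I$ on both sides of the root.

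Therefore, as $s$ decreases from $+\infty$ to $0$, the function $|f(s)|$ starts at $0$ and crosses $[1/w_0,1/w_1]$ monotonically, alternately upwards and downwards. We call the corresponding intervals of $s$ *rising* and *falling* bands. They can accumulate only at $0$.

No crossing is left unfinished as $s\to0$. Otherwise $f$ would take every value in $1/I$ only finitely often, so by Picard's theorem it would be meromorphic at $0$. Oddness would then force $f(0)\in\{0,\infty\}$, a contradiction.

From right to left, $(0,\infty)$ thus consists of a *low gap* (where $w_0|f|<1$), a rising band, a *high gap* (where $w_1|f|>1$), a falling band, a low gap, and so on. At a double root, the gap between two bands is empty.

Multiplying each band by the sign of $f$ on it gives compact intervals $\sigma_n\not\ni0$. They have disjoint interiors and union $\Sigma_f$. By oddness, $\Sigma_f\cap(-\Sigma_f)=\varnothing$.

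## 6. Compact fibres: the inverse problem

We construct an operator that is invariant under $x\mapsto-x$. As for Hill's equation with an even potential, its periodic and antiperiodic fibres split by parity. The four resulting pieces are Hankel matrices.

### 6.1. Reduction to Hankel matrices

Let
$$b(x)=\tanh\frac x2\,\prod_{n\ge1}\tanh\frac{nT-x}2\,\tanh\frac{nT+x}2,\qquad\tilde b(x)=b(x+T/2),\qquad u=b^2.$$
The functions $b$ and $\tilde b$ are real, $T$-antiperiodic, and unimodular on the boundary of the strip. The function $b$ is odd, with simple zeros at $T\mathbb Z$. The function $\tilde b$ is even, with simple zeros at $T/2+T\mathbb Z$.

Let $\mathcal E$ be the space of even functions in $\mathcal H_0$. Splitting by parity and dividing out the forced zeros at $0$ and $T/2$, we obtain
$$\mathcal H_0=\mathcal E\oplus b\tilde b\,\mathcal E,\qquad\mathcal H_{\omega/2}=b\,\mathcal E\oplus\tilde b\,\mathcal E.$$
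Let $U$ and $\tilde U$ be multiplication by $b^2$ and $\tilde b^2$ in $\mathcal E$. They are isometries, with ranges $\{g(0)=0\}$ and $\{g(T/2)=0\}$, and $\bigcap_nU^n\mathcal E=\{0\}$.

Put $e=K_0/\sqrt{w_0}\in\mathcal E$. Then $(eu^n)_{n\ge0}$ is an orthonormal basis of $\mathcal E$. We identify $\mathcal E$ with $H^2(\mathbb D)$ by $eu^n\leftrightarrow\zeta^n$, and write $\mathbf 1$ for the constant function in $H^2(\mathbb D)$.

Let $\Gamma=[\gamma_{j+n}]$ be a bounded real Hankel matrix on $H^2(\mathbb D)$. By Nehari's theorem there is $\psi\in L^\infty(\mathbb T)$ with
$$\int_{\mathbb T}\psi(\zeta)\zeta^n\,\frac{|d\zeta|}{2\pi}=\gamma_n\quad(n\ge0),\qquad\psi(\bar\zeta)=\overline{\psi(\zeta)}.\tag{10}$$
On the boundary of the strip put $\Phi=\psi(u)\bar e/e$. This function is even and $T$-periodic, and $\Phi_-=\overline{\Phi_+}$. Let $H^\Gamma$ be the operator (2) with $\phi=\Phi_+$. Then
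$$\langle H^\Gamma(k)g,h\rangle=\int\Phi(x)\,g(x)\,\overline{h(\bar x)}\,\frac{|dx|}{2\pi T},$$
where the integral is over one period of both boundary lines.

For $k=0$ and $k=\omega/2$, this form is invariant under reflection. Since the functions $eu^n$ are orthonormal, $u$ pushes $|e|^2|dx|/(2\pi T)$ forward to normalised arc length on $\mathbb T$. So the matrix of the form on $\mathcal E$ is $\Gamma$. Consequently
$$H^\Gamma(0)\cong\Gamma\oplus\Gamma U\tilde U,\qquad H^\Gamma(\omega/2)\cong\Gamma_1\oplus\Gamma_2,\qquad\Gamma_1=\Gamma U,\quad\Gamma_2=\Gamma\tilde U.\tag{11}$$
In particular, the fibres are compact if $\Gamma$ is compact.

The operators in (11) are self-adjoint. Hence
$$\Gamma_1^2=\Gamma UU^*\Gamma=\Gamma^2-\langle\cdot,v\rangle v,\qquad v=\Gamma\mathbf 1.$$
Likewise $\Gamma^2-\Gamma_2^2$ is non-negative, of rank at most one.

Put $\kappa=u(T/2)\in(0,1)$, and define
$$y_z=(1-\Gamma^2/z^2)^{-1}\mathbf 1,\qquad A(z)=y_z(\kappa),\qquad B(z)=(\Gamma y_z)(\kappa)/z.$$

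**Lemma 3.** *We have $\kappa=w_1/w_0$, and the discriminant of $H^\Gamma$ is $f^\Gamma=B/(w_0A)$.*

*Proof.* For $k=0$, the kernels $K_0$ and $K_{T/2}$ lie in $\mathcal E$. They correspond to non-zero real multiples of $\mathbf 1$ and $(1-\kappa\zeta)^{-1}$. Both have squared norm $w_0$, so their Gram determinant is $w_0^2\kappa^2$. For $k=\omega/2$, $K_0$ is even and $K_{T/2}$ is odd, so the Gram determinant is $w_1^2$. Lemma 1 gives $\kappa=w_1/w_0$.

Let $\Pi=M_0M_{T/2}-M_{0,T/2}$. This is the product of the two off-diagonal matrix elements of the resolvent. By Proposition 2(b), $D^2\Pi$ is a polynomial of degree at most two in $w$. By parity it vanishes at $\pm w_1$, so it is even in $w$. Comparing its values at $\pm w_0$ gives
$$(1-w_0f^\Gamma(z))^2\,\Pi(w_0,z)=(1+w_0f^\Gamma(z))^2\,\Pi(w_0,-z).$$
The matrix $\Gamma$ is real symmetric, and $(1-\Gamma/z)^{-1}\mathbf 1=y_z+\Gamma y_z/z$. So $\Pi(w_0,z)$ is a non-zero constant multiple of $(A+B)^2/z^2$. Taking square roots and fixing the sign at infinity, we get
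$$(1-w_0f^\Gamma)(A+B)=(1+w_0f^\Gamma)(A-B).$$
This is the claim. ∎

### 6.2. Choosing $\Gamma$

For $s>0$, let $\mathcal N(s)=\ker(\Gamma^2-s^2)$ and $\mathcal N_j(s)=\ker(\Gamma_j^2-s^2)$.

**Theorem of Gérard and Grellier** [GG, Lemma 1, Proposition 1, Theorem 2]. *Let $s_1>s_2>\dots>0$ be a sequence that is finite or tends to zero. Let $\Psi_1,\Psi_2,\dots$ be real finite Blaschke products. There is a compact real Hankel matrix $\Gamma$ with the following properties.*

- *If $s>0$ is not in the sequence, then $\mathcal N(s)=\mathcal N_1(s)=\{0\}$.*
- *If $s=s_r$ with $r$ odd, then $\mathcal N_1(s)=\mathcal N(s)\cap v^\perp$ has dimension $\deg\Psi_r$ and codimension one in $\mathcal N(s)$. The projection $v_s$ of $v$ onto $\mathcal N(s)$ satisfies $sv_s=\Psi_r\Gamma v_s$.*
- *If $s=s_r$ with $r$ even, then $\mathcal N(s)=\mathcal N_1(s)\cap v^\perp$ has dimension $\deg\Psi_r$ and codimension one in $\mathcal N_1(s)$. The projection $v_s$ of $v$ onto $\mathcal N_1(s)$ satisfies $\Gamma_1v_s=s\Psi_rv_s$.*

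In [GG] this is stated as a bijection for complex matrices. Conjugating the entries of $\Gamma$ conjugates the coefficients of every $\Psi_r$, so real data give a real matrix.

Let $(f,m)$ be admissible. We define step functions $\epsilon_1,\epsilon_2:(0,\infty)\to\{0,1\}$, moving from right to left.

- On rising bands, $(\epsilon_1,\epsilon_2)=(1,1)$. On falling bands, $(\epsilon_1,\epsilon_2)=(0,0)$.
- Each non-empty low gap starts with $(0,0)$. Each non-empty high gap starts with $(0,1)$.
- Inside a gap, both entries change at every point where $m>0$, and nowhere else.

Put $\delta_j(s)=\epsilon_j(s-0)-\epsilon_j(s+0)$. Let $n(s)=n_{w_1}(s)+n_{w_1}(-s)$, the multiplicity of $s$ as a root of $w_1^2f^2=1$.

Call $s$ *low* if $w_0|f(s)|\le1$, and *high* if $w_1|f(s)|\ge1$. The rules above give
$$\delta_1=\delta_2\ \text{ and }\ n=0\ \text{ at low points},\qquad\delta_1+\delta_2=-n\ \text{ at high points}.\tag{12}$$
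This includes empty gaps, where $(\delta_1,\delta_2)$ is $(1,1)$ in the low case and $(-1,-1)$ in the high case. At all other points, $\delta_1=\delta_2=n=m=0$.

Let $s_1>s_2>\cdots$ be the jumps of $\epsilon_1$. Then $\delta_1(s_r)=1$ exactly when $r$ is odd. If there are no jumps, then $m=0$ and there are no bands. In that case $f=0$ by Picard's theorem, and we take $H=0$.

Otherwise, at each jump $s$ choose a real Blaschke product $\Psi$ according to the following table. The last column records the dimension that the theorem then gives.

| Case | $s$ | $\delta_1(s)$ | $\deg\Psi$ | Condition | $\dim\mathcal N(s)$ |
|---|---|---|---|---|---|
| 1 | low | $1$ | $m(s)$ | $\Psi(\kappa)=w_0f(s)$ | $m(s)+1$ |
| 2 | low | $-1$ | $m(s)-1$ | none | $m(s)-1$ |
| 3 | high | $1$ | $m(s)-1$ | none | $m(s)$ |
| 4 | high | $-1$ | $m(s)$ | $\Psi(\kappa)=1/(w_1f(s))$ | $m(s)$ |

These choices are possible. Cases 2 and 3 occur only where $m(s)\ge1$. In cases 1 and 4, let $t$ be the prescribed value. If $m(s)=0$, then $s$ is a band edge, so $t=\pm1$ and we take $\Psi=t$. If $m(s)\ge1$, then $|t|<1$ by (M), and we take
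$$\Psi=\frac{t+\theta}{1+t\theta},\qquad\theta(\zeta)=\Big(\frac{\zeta-\kappa}{1-\kappa\zeta}\Big)^{m(s)}.$$

Let $\Gamma$ be the resulting matrix. Where $\delta_1=0$ we have $m=\dim\mathcal N=0$. So the table and (12) give, for every $s>0$,
$$\dim\mathcal N_1=\dim\mathcal N-\delta_1,\qquad2\dim\mathcal N-\delta_1-\delta_2=2m+n.\tag{13}$$

### 6.3. The discriminant of $H^\Gamma$ is $f$

Define
$$R_1(z)=y_z(0)=\det\big((\Gamma_1^2-z^2)(\Gamma^2-z^2)^{-1}\big),\qquad R_2(z)=\exp\int_0^\infty\frac{2s\,\epsilon_2(s)}{z^2-s^2}\,ds.$$
The function $R_2$ is the convergent product of the factors $(z^2-s_-^2)/(z^2-s_+^2)$ over the intervals $(s_-,s_+)$ on which $\epsilon_2=1$. Thus each $R_j$ is even and meromorphic in $\widehat{\mathbb C}\setminus\{0\}$. It has no non-real zeros or poles, and has order $-\delta_j(s)$ at $s>0$.

We shall show that the even function
$$G=\frac{R_2}{R_1}\cdot\frac{(B-w_0fA)^2}{1-w_1^2f^2}$$
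vanishes identically.

**$G$ has no poles.** Locally write $f=\alpha/\beta$, with $\alpha,\beta$ holomorphic and without common zeros. Put $Y=\beta B-w_0\alpha A$. The second factor of $G$ is $Y^2/(\beta^2-w_1^2\alpha^2)$, so by (F) there are no non-real poles. At $s>0$, (12) gives
$$\operatorname{ord}_sG=\delta_1-\delta_2-n+2\operatorname{ord}_sY=\begin{cases}2(\delta_1+\operatorname{ord}_sY)&\text{if $s$ is high},\\2\operatorname{ord}_sY&\text{otherwise.}\end{cases}$$

The function $y_z$ has at most a simple pole at $s$. If $\delta_1(s)\ne1$, then $v\perp\mathcal N(s)$. Since $\Gamma\mathcal N(s)=\mathcal N(s)$, we then have $\mathbf 1\perp\mathcal N(s)$, and $y_z$ is regular at $s$. It remains to prove that $Y$ is regular at $s$ in case 1 and vanishes at $s$ in case 4.

*Case 1.* Let $\mathbf 1_s$ be the projection of $\mathbf 1$ onto $\mathcal N(s)$. Then $v_s=\Gamma\mathbf 1_s$, so the relation $sv_s=\Psi\Gamma v_s$ reads $\Gamma\mathbf 1_s=s\Psi\mathbf 1_s$. The residue of $y_z$ at $s$ is a multiple of $\mathbf 1_s$. Hence
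$$\operatorname{Res}_sB=\Psi(\kappa)\operatorname{Res}_sA=w_0f(s)\operatorname{Res}_sA,$$
and $Y$ is regular at $s$.

*Case 4.* The vector $y=y_s$ satisfies
$$(s^2-\Gamma^2)y=s^2\mathbf 1.\tag{14}$$
From $\Gamma_1^2v_s=s^2v_s$ we get $(\Gamma^2-s^2)v_s=\|v_s\|^2v$, and $v_s\ne0$. Both $\Gamma y$ and $v_s$ are orthogonal to $\mathcal N(s)$. Applying $\Gamma$ to (14) therefore gives
$$\Gamma y=-s^2v_s/\|v_s\|^2.$$
Pairing (14) with $\mathbf 1$ gives $s^2y(0)=s^2+\langle\Gamma y,v\rangle=0$. Applying $U^*$ to (14) gives $s^2U^*y=\Gamma_1\Gamma y=s\Psi\,\Gamma y$.

Hence $y=\zeta\Psi\,\Gamma y/s$, and so $A(s)=\kappa\Psi(\kappa)B(s)$. Since $w_0\kappa=w_1$,
$$Y(s)=B(s)\big(\beta(s)-w_1\alpha(s)\Psi(\kappa)\big)=0.$$

Thus $G(1/z)$ is entire. It vanishes at $z=0$, because $B(\infty)=f(\infty)=0$.

**$G$ is bounded on the imaginary axis.** For $z=it$ with $t$ real and non-zero,
$$\|y_z\|^2+\|\Gamma y_z/t\|^2=\langle\mathbf 1,y_z\rangle=R_1(z).$$
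So $|A|^2+|B|^2\le R_1/(1-\kappa^2)$. Also $0<R_2(it)\le1$. Finally, $f(it)$ is purely imaginary, so $1-w_1^2f^2=1+w_1^2|f|^2$. Together these facts bound $G(it)$.

**$G$ vanishes.** The functions $A$, $B$ and $R_1$ are rational expressions in $z$ and Cauchy transforms of finite measures. We have $|\arg R_2|\le\pi$ off the real axis. By (F), the function $(1-w_1f)/(1-w_0f)$ omits $[-\infty,0]$ off the real axis. So $A,B,R_1,R_2,f$, and hence $G(1/z)$, have bounded type in the upper and lower half-planes.

Krein's theorem [RR, Ch. 6] states that a non-zero entire function $F$ with this property has exponential type, equal to $\max_\pm\limsup_{t\to+\infty}t^{-1}\log|F(\pm it)|$. Therefore $G(1/z)$ has exponential type zero. It is bounded on a line, so it is constant by the Phragmén–Lindelöf principle. Hence $G=0$.

By Lemma 3, $f^\Gamma=f$.

### 6.4. The flat bands of $H^\Gamma$

Let $\hat m$ be the function attached to $H^\Gamma$ by (1). By (11),
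$$\dim\mathcal N_1+\dim\mathcal N_2=2\hat m+n.$$
Let $\hat\epsilon(s)$ be the number of singular values of $\Gamma$ above $s$, minus the corresponding number for $\Gamma_2$. By rank-one interlacing, $\hat\epsilon\in\{0,1\}$. Its jump at $s$ is $\hat\delta=\dim\mathcal N-\dim\mathcal N_2$. Comparison with (13) gives
$$\hat\delta-\delta_2=2(m-\hat m).$$
So $\hat\epsilon-\epsilon_2$ vanishes for large $s$, has only even jumps, and takes values in $\{-1,0,1\}$. It is therefore zero, and $\hat m=m$. This completes the proof of Theorem B. ∎

## 7. Proof of Corollary C

Suppose that the fibres are compact. By (7) and (1), $H_\flat$ has pure point spectrum, and its non-zero eigenvalues are the points where $m>0$. Also $S=\Sigma_f$ up to a null set. Theorem A and the description of the bands in Section 5 now give all the conclusions of [PS, Theorem 1.1].

Let $p\in L^r(0,T)$, where we may assume $1<r\le2$. Put $q=e^T$ and $J_n=[q^n,q^{n+1}]$. For $n\ge0$, the block $1_{J_0}H1_{J_{-n}}$ involves $p(\log t)/t$ only for $t\in[1,2q]$. By the inequalities of Young and Hölder, its norm is at most $C\|p\|_rq^{-n(1-1/r)}$.

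Dilation invariance and symmetry give the same bound for every block at distance $n$ from the diagonal. Hence $\|H\|\le C_r\|p\|_r$. Trigonometric polynomials $p$ give compact fibres [PS, §2], and they are dense in $L^r$. So the fibres of $H$ are compact.

It remains to prove the characterisation. Since $\mathcal P$ is even and of order two, it maps the cylinder
$$Z=\{0<\operatorname{Im}k<1\}/\omega\mathbb Z$$
conformally onto $\widehat{\mathbb C}\setminus\tilde I$. The lower boundary goes to $I$ and the upper boundary to $-I$.

Given $H$, condition 1 follows from Theorem B. If $\Sigma=\Sigma_f$ is non-empty, then $\operatorname{Im}\mathcal P^{-1}(1/f)$ is bounded and harmonic, with the same boundary values as $\eta$ away from $0$. So it equals $\eta$, and condition 2 follows.

Conversely, assume conditions 1 and 2. If $\Sigma=\varnothing$, put $f=0$. Otherwise $\eta=\operatorname{Im}k$ for a holomorphic map $k$ into $Z$. Since $\eta(\bar z)=\eta(z)=1-\eta(-z)$, we can normalise $k(\infty)=i/2$. Then
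$$k(\bar z)=-\overline{k(z)},\qquad k(-z)=i-k(z).$$
Hence $F=\mathcal P\circ k$ is real and odd, omits $\tilde I$, and has a pole at infinity.

Near a point of $\pm\Sigma$, we have $\operatorname{Im}F(z)\to0$ as $z$ approaches the real axis. By Schwarz reflection, $F$ extends holomorphically across $\pm\Sigma$, where it takes values in $\pm I$. So $f=1/F$ satisfies (F), and $\Sigma_f=\Sigma$. In both cases, apply Theorem B to the pair $(f,1_\Lambda)$. ∎

## 8. Proof of Theorem D

We use the familiar device of composing a symbol with an inner function.

Regard $\mathcal H$ as a subspace of $L^2$ of the two boundary lines, and define $(Jg)_\pm=\pm ig_\mp$. After the Fourier transform, $\mathcal H$ consists of the functions pointwise proportional to $(e^{-\pi\xi/2},e^{\pi\xi/2})$. Hence $J\mathcal H=\mathcal H^\perp$. Also $Ju=\bar uJ$, where $u=b^2$ as in Section 6.1.

It follows that $J_0=uJ$ is a self-adjoint unitary operator preserving
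$$\mathcal K=\mathcal H\ominus u\mathcal H=\mathcal H\cap u\mathcal H^\perp.$$
The space $\mathcal K$ is infinite-dimensional, because $u$ has infinitely many zeros. The reflection $x\mapsto-x$ preserves $\mathcal K$ and anticommutes with $J_0$. So both eigenspaces of $J_0|_{\mathcal K}$ are infinite-dimensional.

Let $\Gamma$ be a bounded real Hankel matrix, with $\psi$ as in (10). The form $\langle\psi(u)g,J_0h\rangle$ on $\mathcal H$ is of type (2), with the periodic symbol $\phi=-i\psi(u_+)\overline{u_+}$. It therefore defines a periodic Hankel operator $H$.

We have $\mathcal H=\bigoplus_{n\ge0}u^n\mathcal K$, and for $g,h\in\mathcal K$,
$$\langle Hu^jg,u^nh\rangle=\langle\psi(u)u^{j+n}g,J_0h\rangle=\gamma_{j+n}\langle J_0g,h\rangle.$$
Thus $H\cong\Gamma\otimes J_0|_{\mathcal K}$, which is a sum of infinitely many copies of $\Gamma\oplus(-\Gamma)$.

Let $\rho$ be a scalar spectral measure of $\mathbf A$. Consider the direct sum of multiplication by $\lambda$ in $L^2((0,\infty),\rho)$ and the zero operator on $\ker\mathbf A$. It satisfies the conditions of [MPT], so it is unitarily equivalent to a self-adjoint, hence real, Hankel matrix $\Gamma$. For this $\Gamma$ we obtain $H\cong\mathbf A$. ∎

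## References

- [BS] M. Sh. Birman, M. Z. Solomyak, *Remarks on the spectral shift function*, J. Soviet Math. 3 (1975), 408–419.
- [GG] P. Gérard, S. Grellier, *Multiple singular values of Hankel operators*, arXiv:1402.1716. See also *The cubic Szegő equation and Hankel operators*, Astérisque 389 (2017).
- [GK] I. Gohberg, M. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, AMS, 1969.
- [JL] V. Jakšić, Y. Last, *A new proof of Poltoratskii's theorem*, J. Funct. Anal. 215 (2004), 103–110.
- [MO] V. A. Marchenko, I. V. Ostrovskii, *A characterization of the spectrum of Hill's operator*, Math. USSR-Sb. 26 (1975), 493–554.
- [MPT] A. Megretskii, V. Peller, S. Treil, *The inverse spectral problem for self-adjoint Hankel operators*, Acta Math. 174 (1995), 241–309.
- [Pe] V. Peller, *Hankel Operators and Their Applications*, Springer, 2003.
- [Po] A. Poltoratski, *Boundary behavior of pseudocontinuable functions*, St. Petersburg Math. J. 5 (1994), 389–406.
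- [PP] L. Pastur, A. Pushnitski, *Ergodic Hankel operators*, arXiv:2509.25010.
- [PS] A. Pushnitski, A. Sobolev, *Hankel operators with band spectra and elliptic functions*, Duke Math. J. 174 (2025), no. 4; arXiv:2307.09242.
- [Pu] A. Pushnitski, *Eigenfunctions of positive integral Hankel operators*, arXiv:2606.08264.
- [RR] M. Rosenblum, J. Rovnyak, *Topics in Hardy Classes and Univalent Functions*, Birkhäuser, 1994.
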